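# When are decorated cospans structured, and structured cospans decorated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Courser and Vasilakopoulou gave a sufficient condition for a decorated cospan double category to be a structured cospan double category. We give necessary and sufficient conditions in both directions, answering a challenge of Baez. The structuring functor is arbitrary, and equivalences are not assumed to respect apexes or tensor products. For symmetric decorations, the structured ones are exactly those built from a finitely cocomplete category and a functor from it to abelian groups. In particular, open dynamical systems do form a structured cospan double category, while open Petri nets with rates and rate-summing morphisms do not. We also settle the question of Baez, Courser and Vasilakopoulou about presheaf categories.

## 1. Introduction

### Setting

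Any functor $L:\mathsf A\to\mathsf X$ into a category with pushouts gives a double category ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ whose loose arrows are the *structured cospans* $La\to x\leftarrow Lb$ [BC, Theorem 2.3].

If $\mathsf A$ has finite colimits, a lax monoidal pseudofunctor $F:(\mathsf A,+)\to(\mathbf{Cat},\times)$ gives a double category $F\mathbb{C}\mathrm{sp}$. Its loose arrows are the *decorated cospans* $(a\to m\leftarrow b,\ s\in F(m))$. It is symmetric monoidal if $F$ is symmetric [BCV, Theorems 2.1, 2.2].

The Grothendieck category $\int F$ is monoidal, and its projection $P_F:\int F\to\mathsf A$ is a monoidal opfibration. Each fibre $F(a)$ inherits a monoidal structure $(\otimes_a,I_a)$ by pushing forward along $a+a\to a$ and $0\to a$ [MV]. A monoidal category is *cocartesian* if its unit is initial and the resulting maps $e\to e\otimes e'\leftarrow e'$ are always coproduct diagrams.

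Call a double category **structured** if it is equivalent to some ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$, and **decorated** if it is equivalent to some $F\mathbb{C}\mathrm{sp}$. Here we mean plain equivalence of pseudo double categories.

### Previous results

* The main theorem of [BCV] (Theorem 4.1) assumes that $F$ is symmetric and satisfies

  **(H)** each $F(a)$ is cocartesian and has finite colimits, and each $F(f)$ preserves them.

  It concludes that $F\mathbb{C}\mathrm{sp}\cong{}_L\mathbb{C}\mathrm{sp}(\int F)$ as symmetric monoidal double categories, where $La=(a,I_a)$.
* A partial converse is sketched in [BCV, §7]. It assumes that $L$ has a right adjoint left inverse preserving finite coproducts and, strictly, all pushouts. That section also asks which left Kan extensions between presheaf categories give decorated cospans.
* Patterson [Pa, Theorem 2.3] proved that ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ is a cocartesian equipment when $\mathsf X$ has finite colimits and $\mathsf A$ has finite coproducts preserved by $L$. This gives a necessary condition in that setting.

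Baez's survey restates the theorem of [BCV] and asks for necessary and sufficient conditions in either direction [Ba, Challenge 3.6]. I know of no earlier solution.

### New results

The first theorem is the sharp form of the theorem of [BCV].

**Theorem 1.** *For symmetric $F$, the following are equivalent.*

1. *$F\mathbb{C}\mathrm{sp}$ is equivalent to some ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ in which $L$ preserves the initial object.*
2. *Every $F(a)$ is cocartesian, and $\int F$ has coequalizers.*
3. *$\int F$ has finite colimits, $La=(a,I_a)$ defines a left adjoint of $P_F$, and $F\mathbb{C}\mathrm{sp}\cong{}_L\mathbb{C}\mathrm{sp}(\int F)$ as symmetric monoidal double categories.*

*Hypothesis (H) holds if and only if these conditions hold and $P_F$ preserves coequalizers. It is strictly stronger.*

Removing the assumption on $L$ produces a new family of examples. Let $\mathsf Y$ have finite colimits and let $G:\mathsf Y\to\mathsf{Ab}$ be any functor. Write $f_*=Gf$, and write $\iota,\iota'$ for coproduct injections. We define two symmetric monoidal categories, with constraints inherited from $(\mathsf Y,+)$.

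* The category of elements $\mathrm{El}(G)$ has objects $(y,g)$ with $g\in Gy$. A morphism $(y,g)\to(y',g')$ is a map $f:y\to y'$ with $f_*g=g'$. The unit is $(0,0)$, and
$$(y,g)\otimes(y',g')=(y+y',\ \iota_*g+\iota'_*g').$$
* The category $\mathsf Y\ltimes G$ has the objects of $\mathsf Y$. A morphism $y\to y'$ is a pair $(f:y\to y',\ \gamma\in Gy')$, and
$$(f',\gamma')\circ(f,\gamma)=(f'f,\ \gamma'+f'_*\gamma),\qquad (f,\gamma)\otimes(f',\gamma')=(f+f',\ \iota_*\gamma+\iota'_*\gamma').$$

Let $J:\mathsf Y\to\mathsf Y\ltimes G$ send $f$ to $(f,0)$. For example, if $\mathsf Y$ is vector spaces and $G$ is the forgetful functor, the morphisms of $\mathsf Y\ltimes G$ are the affine maps.

**Theorem 2.** *For symmetric $F$, the following are equivalent.*

1. *$F\mathbb{C}\mathrm{sp}$ is structured.*
2. *$\int F\simeq\mathrm{El}(G)$ as symmetric monoidal categories, for some $\mathsf Y$ with finite colimits and some $G:\mathsf Y\to\mathsf{Ab}$.*
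3. *For some such $\mathsf Y,G$ and some fully faithful left adjoint $K:\mathsf A\to\mathsf Y$, we have $F\mathbb{C}\mathrm{sp}\simeq{}_{JK}\mathbb{C}\mathrm{sp}(\mathsf Y\ltimes G)$ as symmetric monoidal double categories.*

For the opposite direction, let $\mathsf X_L\subseteq\mathsf X$ be the full subcategory of objects that receive a map from some $La$. The double category ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ sees only $\mathsf X_L$. Write $!:0\to a$ for the unique map.

**Theorem 3.** *Let $L:\mathsf A\to\mathsf X$ be any functor into a category with pushouts. Then ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ is decorated if and only if $\mathsf A$ has finite colimits and there are a functor $U:\mathsf X_L\to\mathsf A$ and a natural isomorphism $\eta:1\to UL$ with the following properties. Put $i^\flat=Ui\circ\eta_a$ for $i:La\to x$.*

* **(C1)** *For all $a\in\mathsf A$ and $x\in\mathsf X_L$, the map $i\mapsto(i\circ L!,\ i^\flat)$ is a bijection $\mathsf X(La,x)\to\mathsf X(L0,x)\times\mathsf A(a,Ux)$.*
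* **(C2)** *$U$ preserves the pushouts of spans of the form $x\leftarrow La\to y$.*

*If $\mathsf A$ has an initial object preserved by $L$, the condition is that $L$ be fully faithful with a right adjoint satisfying (C2). In that case $F$ can be chosen symmetric and the equivalence symmetric monoidal.*

Proposition 6.3 treats non-symmetric $F$, and Section 7 gives the applications.

## 2. Multicells

We write loose composition $\odot$ in diagrammatic order and use the axiom of choice freely.

A *multicell* $(M_1,\dots,M_n)\Rightarrow M$ over tight arrows $(f,g)$ is a cell $M_1\odot\dots\odot M_n\Rightarrow M$ with those sides. For $n=0$ the source is a loose unit. Multicells form the underlying *virtual double category*.

We use the following standard facts [CS, Example 3.5 and §5]. Functors and transformations of underlying virtual double categories are exactly lax double functors and their transformations. Loose composites and units are characterized by a universal property among multicells. Hence double categories are equivalent exactly when their virtual double categories are. In particular, a functor is an equivalence if it is the identity on objects and tight arrows, bijective on multicells with each given boundary, and surjective on loose arrows up to globular isomorphism.

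Likewise, a *multimap* $(e_1,\dots,e_n)\to e$ in a monoidal category is a morphism $e_1\otimes\dots\otimes e_n\to e$. Lax monoidal functors are the functors of the resulting multicategories [H2].

**Structured cospans.** Write $\mathrm{Str}(L)$ for the virtual double category of ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$, and $(x;i,o)$ for the cospan with apex $x$ and legs $i,o$. By the universal property of pushouts, a multicell from $(x_k;i_k,o_k)_{k=1}^n$ to $(x;i,o)$ over $(f,g)$ is a tuple of *components* $h_k:x_k\to x$ satisfying
$$h_1i_1=i\circ Lf,\qquad h_ko_k=h_{k+1}i_{k+1}\quad(1\le k<n),\qquad h_no_n=o\circ Lg. \tag{$*$}$$
For $n=0$ the condition is $i\circ Lf=o\circ Lg$. Multicells compose componentwise.

Given maps $p_k:La_k\to x$, let
$$\mu_{p_0\cdots p_n}:\big((x;p_0,p_1),\dots,(x;p_{n-1},p_n)\big)\Rightarrow(x;p_0,p_n)$$
be the globular multicell with all components $1_x$. This includes the nullary multicell $\mu_{p_0}$.

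Suppose $\mathsf X$ is symmetric monoidal, $\otimes:\mathsf X\times\mathsf X\to\mathsf X$ preserves pushouts, and $L:(\mathsf A,+)\to(\mathsf X,\otimes)$ is strong symmetric monoidal. Then tensoring apexes, legs and components makes ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ symmetric monoidal. This is the structure meant in Theorem 2(3). For $\otimes=+$ it is the usual one.

**Decorated cospans.** Let $P:\mathsf E\to(\mathsf A,+)$ be strong monoidal. A multimap $\alpha:(e_1,\dots,e_n)\to e$ has *components* $P_k\alpha:Pe_k\to Pe$, obtained by restricting $P\alpha$ to the summands. Components of composites are composites of components. A natural isomorphism between two such functors is monoidal exactly when it commutes with all components. If $\mathsf E$ and $P$ are symmetric, permuting the inputs of $\alpha$ permutes its components.

Define a virtual double category $\mathrm{Dec}(P)$ as follows.

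* Its objects and tight arrows are those of $\mathsf A$.
* Its loose arrows are triples $(e;i,o)$ with $e\in\mathsf E$, $i:a\to Pe$ and $o:b\to Pe$.
* Its multicells are the multimaps of $\mathsf E$ whose components satisfy $(*)$ with $L$ omitted. They compose as in $\mathsf E$.

If $\mathsf E$ and $P$ are symmetric, then $\mathrm{Dec}(P)$ is symmetric monoidal. We put $(e;i,o)\otimes(e';i',o')=(e\otimes e';i+i',o+o')$, and we tensor multimaps after shuffling their inputs.

The virtual double category of $F\mathbb{C}\mathrm{sp}$ is $\mathrm{Dec}(P_F)$. Indeed, a composite of decorated cospans is the cocartesian pushforward of $e_1\otimes\dots\otimes e_n$ along the quotient map $q$ from the coproduct of the apexes to their iterated pushout. So a morphism out of it is a morphism out of $e_1\otimes\dots\otimes e_n$ whose image in $\mathsf A$ factors through $q$. The middle equations of $(*)$ express this factorization. The associators, unitors and, in the symmetric case, interchangers of $F\mathbb{C}\mathrm{sp}$ are induced from the constraints of $\int F$ by these same universal properties. The identification therefore respects composition and tensor products.

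**Lemma 2.1.** *Let $W:\mathsf E'\to\mathsf E$ be a monoidal equivalence and $\nu:P'\to PW$ a monoidal isomorphism. Then $\mathrm{Dec}(P')\simeq\mathrm{Dec}(P)$. The equivalence is symmetric monoidal if all the data are symmetric.*

*Proof.* Send $(e;i,o)$ to $(We;\nu i,\nu o)$ and apply $W$ to multimaps. This is bijective on multicells with given boundary and essentially surjective on loose arrows. In the symmetric case, the structure isomorphisms of $W$ make it symmetric monoidal. ∎

**Lemma 2.2.** *Let $\mathsf A$ have finite colimits and let $P:\mathsf E\to(\mathsf A,+)$ be strong monoidal. Suppose that*

* *each $f:Pe\to b$ factors as $\varphi\circ Pj$, with $j:e\to e'$ a $P$-cocartesian map and $\varphi$ invertible;*
* *tensor products of $P$-cocartesian maps are $P$-cocartesian.*

*Then $\mathrm{Dec}(P)\simeq F\mathbb{C}\mathrm{sp}$ for some $F$. If $\mathsf E$ and $P$ are symmetric, so are $F$ and the equivalence.*

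*Proof.* Let $\mathsf E'$ have objects $(e,m,\varphi:Pe\cong m)$ and the morphisms of $\mathsf E$. Tensor objects using $\otimes$ on $e$ and $+$ on $m$. The forgetful functor $\mathsf E'\to\mathsf E$ is a monoidal equivalence.

The projection $P':(e,m,\varphi)\mapsto m$ is strict monoidal. By the hypotheses it is a Grothendieck opfibration whose cocartesian maps are closed under $\otimes$. By [MV, Theorem 3.13], restated as [BCV, Lemma 2.4], its fibres form a lax monoidal pseudofunctor $F$ with $\int F\cong\mathsf E'$ monoidally over $\mathsf A$, and likewise in the symmetric case. Apply Lemma 2.1. ∎

For $z\in\mathsf X$, let $\mathsf V(\mathsf X,z)$ be the monoidal category of cospans $z\to x\leftarrow z$ under composition. It is $\mathrm{Str}$ of the functor $z:1\to\mathsf X$. If $z$ is initial, it is $(\mathsf X,+)$.

**Lemma 2.3.** *Let $L:\mathsf B\to\mathsf X$, and let $\Phi:{}_L\mathbb{C}\mathrm{sp}(\mathsf X)\to F\mathbb{C}\mathrm{sp}$ be an equivalence. Every loose arrow from $\Phi b$ to $\Phi b'$ is globularly isomorphic to the image of one from $b$ to $b'$. Moreover $\mathsf B$ has finite colimits, and $\mathsf V(\mathsf X,L0)\simeq\int F$ monoidally.*

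*Proof.* The given loose arrow is isomorphic to some $\Phi(x;i,o)$ by a cell over isomorphisms $(\Phi f,\Phi g)$. It is then globularly isomorphic to $\Phi(x;i\,Lf,o\,Lg)$.

Since $\mathsf B\simeq\mathsf A$, the category $\mathsf B$ has finite colimits and $\Phi0$ is initial. Restrict $\Phi$ to loose arrows from $0$ to $0$. In $\mathrm{Dec}(P_F)$, legs out of an initial object are unique and $(*)$ is automatic. So the target of this restriction is the multicategory of $\int F$. ∎

## 3. Proof of Theorem 1

We first check that $\int F$ is cocartesian if and only if every $F(a)$ is; compare [MV, Corollary 4.7]. Write $f_!=F(f)$.

Morphisms $I\to(c,r)$ correspond to morphisms $I_c\to r$ in $F(c)$. So $I$ is initial exactly when every $I_c$ is. Suppose this holds, and fix $f:a\to c$ and $g:b\to c$.

* Since $\otimes$ preserves cocartesian maps, morphisms $(a,s)\otimes(b,t)\to(c,r)$ over $[f,g]$ correspond to morphisms $f_!s\otimes_cg_!t\to r$.
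* Pairs of morphisms $(a,s)\to(c,r)\leftarrow(b,t)$ over $f,g$ correspond to pairs $f_!s\to r\leftarrow g_!t$.

These bijections commute with restriction along the canonical injections. Hence cocartesian fibres make $\int F$ cocartesian. Taking $f=g=1$ gives the converse.

**(1)⇒(2).** By Lemma 2.3, $\int F\simeq(\mathsf X,+)$ monoidally. The category $\mathsf X$ has an initial object and pushouts, so it has coequalizers.

**(2)⇒(3).** The category $\int F$ is cocartesian and has coequalizers, so it has finite colimits. Its associator, unitors and symmetry are the canonical ones for coproducts, by naturality with respect to the maps $I\to e$.

As $I$ is initial and $I\to(a,I_a)$ is cocartesian, morphisms $(a,I_a)\to e$ correspond to morphisms $a\to P_Fe$. Thus $L\dashv P_F$.

A multimap in $\int F$ is now a tuple $(h_k)$, with components $P_Fh_k$. Transposing legs, as in [BCV], therefore turns $(*)$ for $\mathrm{Str}(L)$ into $(*)$ for $\mathrm{Dec}(P_F)$. This is an isomorphism. It is symmetric monoidal because transposition is natural with respect to coproduct injections.

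**(3)⇒(1)** is immediate.

For the last assertion we use Hermida's result [H1, Corollary 4.9], restated as [BCV, Lemma 4.2]. For an opfibration over a finitely cocomplete base, the fibres have finite colimits preserved by reindexing if and only if the total category has finite colimits preserved by the projection. Under (2), $P_F$ already preserves finite coproducts. So (H) amounts to (2) together with preservation of coequalizers. Example 7.1 shows that this extra condition can fail. ∎

## 4. Symmetries on a category of cospans

The next proposition is the main step towards Theorem 2.

**Proposition 4.1.** *Let $\mathsf X$ have pushouts, and suppose $\mathsf V=\mathsf V(\mathsf X,z)$ is given a symmetry. Put $\mathsf Y=z/\mathsf X$. There is a functor $G:\mathsf Y\to\mathsf{Ab}$ with $\mathsf V\simeq\mathrm{El}(G)$ as symmetric monoidal categories.*

*Proof.* The symmetry lets us permute the inputs of multimaps, compatibly with composition. Write $\alpha^\sigma$ for a binary multimap $\alpha$ with its inputs swapped.

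Fix $w\in\mathsf X$ with $T=\mathsf X(z,w)$ nonempty. For $s,t,u\in T$ write
$$\mu_{stu}^\sigma=(\theta_{stu},\psi_{stu}):\big((w;t,u),(w;s,t)\big)\to(w;s,u).$$
These components are endomorphisms of $w$. By $(*)$,
$$\theta_{stu}\,t=s,\qquad \theta_{stu}\,u=\psi_{stu}\,s,\qquad \psi_{stu}\,t=u. \tag{1}$$

Any binary multimap $(f,g)$ into $(w;s,u)$ has a *middle point* $t\in T$, namely the common value in the middle equation of $(*)$. It factors as $\mu_{stu}$ composed with the unary maps $f$ and $g$. Hence
$$(f,g)^\sigma=(\theta_{stu}\,g,\ \psi_{stu}\,f). \tag{2}$$

*Step 1: $\theta_{stu}$ does not depend on $u$.* Let $M_1,M_2,M_3$ be the inputs of $\mu_{stuv}$. We reorder them as $M_2,M_3,M_1$ in two ways.

Writing $\mu_{stuv}=\mu_{stv}\circ(1,\mu_{tuv})$, we obtain $\mu_{stv}^\sigma\circ(\mu_{tuv},1)$. Its first component is $\theta_{stv}$.

Alternatively, first swap $M_1$ and $M_2$. This gives $\mu_{suv}\circ(\mu_{stu}^\sigma,1)$, with first component $\theta_{stu}$. Then swap the last two inputs. This leaves the first component unchanged, because any ternary multimap $(f,g,h)$ factors as $(f,1)\circ(1,(g,h))$.

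Thus $\theta_{stu}=\theta_{stv}$, and we write $\theta_{st}$.

*Step 2: for every $h:w\to w'$,*
$$\theta_{ss}=1,\qquad \theta_{st}\theta_{tu}=\theta_{su},\qquad h\,\theta_{st}=\theta_{hs,ht}\,h. \tag{3}$$

Substituting the nullary map $\mu_s$ into the second input of $\mu_{ssu}^\sigma$ gives $\mu_{ssu}\circ(\mu_s,1)$, which is an identity. This proves the first equation.

For the second, reorder the inputs of $\mu_{stuv}$ as $M_3,M_1,M_2$. Writing $\mu_{stuv}=\mu_{suv}\circ(\mu_{stu},1)$ shows that the first component becomes $\theta_{su}$. Alternatively, swap the last two inputs to get $(1,\theta_{tu},\psi_{tuv})$. This factors through the binary multimap $(1,\theta_{tu})$ into $(w;s,\theta_{tu}v)$, whose middle point is $t$. By (2), swapping the first two inputs now gives first component $\theta_{st}\theta_{tu}$.

The third equation is (2) applied to $h\circ\mu_{stu}=(h,h)$.

*Step 3: $Gw=\{\theta_{st}:s,t\in T\}$ is a subgroup of $\mathrm{Aut}(w)$ acting simply transitively on $T$.* By (3), $\theta_{st}$ has inverse $\theta_{ts}$. Let $g=\theta_{st}$ and $u\in T$. Taking $h=g$ in (3) and using $gt=s$ gives
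$$\theta_{su}=g\,\theta_{tu}=\theta_{s,gu}\,g.$$
Hence $g=\theta_{gu,u}$. So an element of $Gw$ is determined by its value at any one point. For $g,g'\in Gw$ we get
$$gg'=\theta_{gg'u,\,g'u}\,\theta_{g'u,\,u}=\theta_{gg'u,\,u}\in Gw.$$
Transitivity follows from (1).

*Step 4: $\psi_{stu}=\theta_{ut}$, and $Gw$ is abelian.* Let $t'$ be the middle point of $\mu_{stu}^\sigma$. Since $\mu_{stu}^{\sigma\sigma}=\mu_{stu}$, equation (2) gives $\theta_{st'}\psi_{stu}=1$. So $\psi_{stu}\in Gw$. It sends $t$ to $u$, so it equals $\theta_{ut}$.

The middle equation of (1) now reads $\theta_{st}\theta_{ut}\,t=\theta_{ut}\theta_{st}\,t$. By Step 3, $\theta_{st}$ and $\theta_{ut}$ commute, and they are arbitrary elements of $Gw$.

*Step 5: functoriality.* For $h:w\to w'$ and $g\in Gw$, there is a unique $h_*g\in Gw'$ with
$$hg=(h_*g)\,h. \tag{4}$$
Existence is (3), and uniqueness follows from freeness of the action. Uniqueness also shows that $h_*$ is a homomorphism, functorial in $h$. Forgetting base points, we obtain $G:\mathsf Y\to\mathsf{Ab}$, which we write multiplicatively for the rest of this proof. The category $\mathsf Y$ has an initial object and pushouts, hence finite colimits.

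*Step 6: the equivalence.* Put $\Theta(x;p,q)=((x,q),\theta_{pq})$. By Step 3, this is a bijection from the objects of $\mathsf V$ to those of $\mathrm{El}(G)$.

Consider a multimap $(h_k)$ from $(x_k;p_k,q_k)_{k=1}^n$ to $(w;s,u)$. Each orbit $Gw\cdot h_k$ contains exactly one map $f_k$ with $f_kq_k=u$. Put $\Theta(h_k)=(f_k)$.

To see that this is a bijection on multimaps, fix any maps $f_k:(x_k,q_k)\to(w,u)$ in $\mathsf Y$, and put $c_k=(f_k)_*\theta_{p_kq_k}$. By (4), $f_kp_k=c_ku$. For $h_k=d_kf_k$ with $d_k\in Gw$, the equations $(*)$ become
$$d_1c_1=\theta_{su},\qquad d_k=d_{k+1}c_{k+1}\quad(1\le k<n),\qquad d_n=1.$$
They have a solution if and only if $c_1\cdots c_n=\theta_{su}$, and the solution is then unique. This is exactly the condition for $(f_k)$ to be a multimap in $\mathrm{El}(G)$. For $n=0$, both conditions say $s=u$.

By (4), the orbit of a composite depends only on the orbits of its factors. Composites of base-point-preserving maps preserve base points. Hence $\Theta$ preserves composition, and it clearly preserves identities. By (2) and Step 4, swapping inputs swaps the orbits of the components, so $\Theta$ preserves the symmetry. It is an isomorphism of symmetric multicategories, hence a symmetric monoidal equivalence. ∎

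## 5. Proof of Theorem 2

**Lemma 5.1.** *The category $\mathsf Y\ltimes G$ has pushouts, and its tensor product preserves them.*

*Proof.* Take a span $(f_1,\gamma_1),(f_2,\gamma_2)$, and let $j_1,j_2$ form a pushout of $f_1,f_2$ in $\mathsf Y$. The maps $(j_k,\delta_k)$ form a cocone when
$$\delta_1+j_{1*}\gamma_1=\delta_2+j_{2*}\gamma_2.$$
For instance, we can take $\delta_1=j_{2*}\gamma_2$ and $\delta_2=j_{1*}\gamma_1$.

Every such cocone is a pushout. Given another cocone $(u_k,\alpha_k)$, a mediating map $(u,\alpha)$ must consist of the mediating map $u$ in $\mathsf Y$ and $\alpha=\alpha_k-u_*\delta_k$ for both $k$. The two values agree by the two cocone equations.

Thus a commutative square is a pushout exactly when its image in $\mathsf Y$ is one. Since $+$ preserves pushouts, so does $\otimes$. ∎

**(1)⇒(2).** Lemma 2.3 gives a monoidal equivalence $\mathsf V(\mathsf X,L0)\simeq\int F$. Transport the symmetry of $\int F$ along it and apply Proposition 4.1.

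**(3)⇒(1)** follows from Lemma 5.1.

**(2)⇒(3).** Transport $P_F$ to a strong symmetric monoidal functor $P:\mathrm{El}(G)\to\mathsf A$. By Lemma 2.1, $F\mathbb{C}\mathrm{sp}\simeq\mathrm{Dec}(P)$. Put $Qy=P(y,0)$. We first show that $P$ is determined by $Q$.

For $g,h\in Gy$, let $\tau_{g,h}:P(y,g)\to P(y,h)$ be the first component of the multimap
$$(1,1):\big((y,g),(y,h-g)\big)\to(y,h).$$
A multimap $\alpha:(y_k,g_k)_{k=1}^n\to(y,g)$ is a tuple $(f_k)$ with $\sum_kf_{k*}g_k=g$. For $n\ge1$ it factors as $(1,1)\circ(f_1,(f_2,\dots,f_n))$. This proves the formula
$$P_k\alpha=\tau_{f_{k*}g_k,\,g}\circ P(f_k) \tag{5}$$
for $k=1$, where $f_k$ is regarded as a morphism $(y_k,g_k)\to(y,f_{k*}g_k)$. Since $P$ is symmetric, (5) holds for every $k$.

Apply (5) to an identity, to $(1,1)\circ((1,1),1)$, and to $f\circ(1,1)$. We obtain
$$\tau_{g,g}=1,\qquad \tau_{h,l}\,\tau_{g,h}=\tau_{g,l},\qquad P(f)\,\tau_{g,h}=\tau_{f_*g,f_*h}\,P(f).$$
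So the maps $\tau_{0,g}:Qy\to P(y,g)$ are invertible, and they identify $P_k\alpha$ with $Qf_k$. By Lemma 2.1 we may assume that $P(y,g)=Qy$ and $P_k\alpha=Qf_k$.

The cocartesian maps $I\to(a,I_a)$ give a left adjoint, with invertible unit, to the projection $I/\!\int F\to\mathsf A$. Also $I/\mathrm{El}(G)\cong\mathsf Y$, because a morphism $(0,0)\to(y,g)$ exists exactly when $g=0$, and is then unique. Hence $Q$ has a fully faithful left adjoint $K$. Write $i^\flat:a\to Qy$ for the transpose of $i:Ka\to y$.

Define $\Phi:\mathrm{Str}(JK)\to\mathrm{Dec}(P)$ to be the identity on $\mathsf A$. On loose arrows and multicells put
$$\big(y;(i,\gamma),(o,\delta)\big)\mapsto\big((y,\gamma-\delta);i^\flat,o^\flat\big),\qquad (f_k,\varepsilon_k)_k\mapsto(f_k)_k.$$
This is surjective on loose arrows.

The equations $(*)$ in $\mathsf Y\ltimes G$ have a $\mathsf Y$-part and a $G$-part. The $\mathsf Y$-part transposes to $(*)$ in $\mathrm{Dec}(P)$. The $G$-part is
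$$\varepsilon_1+f_{1*}\gamma_1=\gamma,\qquad \varepsilon_k+f_{k*}\delta_k=\varepsilon_{k+1}+(f_{k+1})_*\gamma_{k+1},\qquad \varepsilon_n+f_{n*}\delta_n=\delta.$$
The first $n$ of these equations determine $\varepsilon_1,\dots,\varepsilon_n$. The last then holds if and only if
$$\sum_kf_{k*}(\gamma_k-\delta_k)=\gamma-\delta,$$
which says that $(f_k)$ is a multimap of $\mathrm{El}(G)$. For $n=0$, both conditions say $\gamma=\delta$.

So $\Phi$ is well defined and bijective on multicells with given boundary. It preserves identities and composition, so it is an equivalence. The formulas for $\otimes$ in Section 1 show that it strictly preserves tensor products of loose arrows and of multicells, as well as the unit and the constraints. It is therefore a symmetric monoidal equivalence. ∎

## 6. Proof of Theorem 3

An abstract equivalence need not visibly send cospans with the same apex to cospans with isomorphic apexes. The next lemma shows that it does, coherently.

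**Lemma 6.1.** *Let $L:\mathsf B\to\mathsf X$ be a functor and $\mathsf A$ a category. Suppose each loose arrow $M$ of $\mathrm{Str}(L)$ is assigned an object $ZM\in\mathsf A$. Suppose each multicell $\alpha:(M_1,\dots,M_n)\Rightarrow M$ is assigned maps $Z_k\alpha:ZM_k\to ZM$, compatibly with identities and composition. Then there are a functor $U:\mathsf X_L\to\mathsf A$ and isomorphisms $Z(x;p,q)\cong Ux$ under which $Z_k(h_1,\dots,h_n)=Uh_k$.*

*Proof.* A *port* of $x$ is an object $b$ together with a map $p:Lb\to x$. Fix $x\in\mathsf X_L$ and abbreviate $Z(p,q)=Z(x;p,q)$. Let
$$\lambda_{pqr}:Z(p,q)\to Z(p,r),\qquad \rho_{pqr}:Z(q,r)\to Z(p,r)$$
be the two maps assigned to $\mu_{pqr}$.

Since $\mu_{pqq}\circ(1,\mu_q)$ and $\mu_{ppq}\circ(\mu_p,1)$ are identities, $\lambda_{pqq}=1=\rho_{ppq}$. The equation $\mu_{prs}\circ(\mu_{pqr},1)=\mu_{pqs}\circ(1,\mu_{qrs})$ gives
$$\lambda_{prs}\lambda_{pqr}=\lambda_{pqs},\qquad \lambda_{prs}\rho_{pqr}=\rho_{pqs}\lambda_{qrs},\qquad \rho_{prs}=\rho_{pqs}\rho_{qrs}.$$
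Thus $Z(-,-)$ is a functor on the product of two copies of the indiscrete groupoid of ports of $x$. This groupoid is nonempty. We can therefore identify all the $Z(p,q)$ with a single object $Ux$ so that every $\lambda$ and $\rho$ becomes an identity. Then all maps assigned to any $\mu_{p_0\cdots p_n}$ are identities.

Now fix $h:x\to x'$. Consider triples $u=(p,f,p')$, where $p,p'$ are ports of $x,x'$ and $hp=p'\circ Lf$. Such triples exist, for example $(p,1,hp)$. Two of them determine a unary cell $h_{uv}$ with component $h$, and every such cell arises this way. For three triples,
$$h_{uw}\circ\mu=\mu\circ(h_{uv},h_{vw}).$$
Hence $Z_1h_{uv}=Z_1h_{uw}=Z_1h_{vw}$. So $Z_1h_{uv}$ is independent of both $u$ and $v$. Call it $Uh$. Composing globular cells shows that $U$ is a functor.

Finally, every multicell $(h_1,\dots,h_n)$ with $n\ge1$ is a composite of some $\mu$ with unary cells whose components are the $h_k$. So its $k$th assigned map is $Uh_k$. ∎

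### Necessity

Let $\Phi:{}_L\mathbb{C}\mathrm{sp}(\mathsf X)\to F\mathbb{C}\mathrm{sp}$ be an equivalence, with $F$ defined on $\mathsf A'$. By Lemma 2.3, $\mathsf A$ has finite colimits. Let $H:\mathsf A\to\mathsf A'$ be the tight part of $\Phi$. Choose an adjoint equivalence $H\dashv H'$ and put $P=H'P_F$.

Transposing legs, we regard $\Phi$ as a functor $\mathrm{Str}(L)\to\mathrm{Dec}(P)$ that is the identity on $\mathsf A$. It is bijective on multicells with given boundary, and surjective on loose arrows up to globular isomorphism. The original $\Phi$ preserves units and composites, so:

* loose units go to loose arrows with invertible legs;
* the canonical multicell $(M,N)\Rightarrow M\odot N$ goes to a multicell whose components form a pushout of the two inner legs.

Apply Lemma 6.1, with $ZM\in\mathsf A$ the apex of $\Phi M$. We obtain $U$, and we identify the apex of $\Phi(x;i,o)$ with $Ux$.

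Let $\eta_a:a\to ULa$ be the left leg of $\Phi(La;1,1)$. It is invertible. The nullary multicell into $(La;1,1)$ shows that it is also the right leg. The cells $Lf:(La;1,1)\Rightarrow(Lb;1,1)$ show that $\eta$ is natural.

For $M=(x;i,o)$, apply $\Phi$ to the multicell
$$(i,1_x,o):\big((La;1,1),M,(Lb;1,1)\big)\Rightarrow M.$$
The outer equations of $(*)$ show that the legs of $\Phi M$ are $i^\flat$ and $o^\flat$.

*Proof of (C2).* Given $p:La\to x$ and $q:La\to y$, compose $(x;p,p)$ with $(y;q,q)$. The components of the canonical multicell are the pushout injections $j_1,j_2$. So $Uj_1,Uj_2$ form a pushout of $p^\flat,q^\flat$. As $\eta_a$ is invertible, they form a pushout of $Up,Uq$.

*Proof of (C1).* We use cartesian cells for the functor that sends a unary cell to its pair of tight sides. In both $\mathrm{Str}(L)$ and $\mathrm{Dec}(P)$, cartesian lifts are obtained by precomposing the legs. So a cell is cartesian exactly when its underlying morphism in $\mathsf X$, respectively $\int F$, is invertible. As an equivalence over $\mathsf A\times\mathsf A$, the functor $\Phi$ preserves and reflects cartesian cells.

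Fix $p:L0\to x$. Put $N=(x;p,p)$ and write $\Phi N=(e;!,!)$. For $i:La\to x$ with $i\circ L!=p$, put $M_i=(x;i,p)$. Let $c_i:N\Rightarrow M_i$ be the cartesian cell over $(!,1)$ with component $1_x$.

For injectivity, suppose two such maps satisfy $i^\flat=i'^\flat$. The morphism $\Phi c_{i'}\circ(\Phi c_i)^{-1}$ of $\int F$ lies over $1_{Ux}$. So it is a globular cell $\Phi M_i\Rightarrow\Phi M_{i'}$. It equals $\Phi h$ for a globular cell $h$ with $hc_i=c_{i'}$. The component of $h$ is then $1_x$, so $i=i'$.

For surjectivity, let $g:a\to Ux$. Choose a globular isomorphism $(e;g,!)\cong\Phi(x';i',o')$. Its composite with the cartesian cell $1_e:\Phi N\Rightarrow(e;g,!)$ equals $\Phi h$ for a cartesian cell $h:N\Rightarrow(x';i',o')$. Thus $h:x\to x'$ is invertible, $hp=i'\circ L!$, and $Uh\circ g=i'^\flat$. The map $i=h^{-1}i'$ satisfies $i\circ L!=p$ and $i^\flat=g$.

### Sufficiency

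**Lemma 6.2.** *Suppose $U$ and $\eta$ satisfy (C1). Suppose also that the lax monoidal functor $P:\mathsf V(\mathsf X,L0)\to(\mathsf A,+)$ given by $P(x;p,q)=Ux$ and $P_k(h_1,\dots,h_n)=Uh_k$ is strong. Then $\mathrm{Str}(L)\cong\mathrm{Dec}(P)$.*

*Proof.* Send $(x;i,o)$ to $\big((x;i\circ L!,o\circ L!);i^\flat,o^\flat\big)$, and leave the tuples $(h_k)$ unchanged. By (C1) this is bijective on loose arrows.

Also by (C1), an equation in $(*)$ holds exactly when it holds both after precomposing with $L!$ and after applying $\flat$. The first family of equations says that $(h_k)$ is a multimap of $\mathsf V(\mathsf X,L0)$. Since $(h\circ i\circ Lf)^\flat=Uh\circ i^\flat\circ f$, the second family is $(*)$ for $\mathrm{Dec}(P)$. ∎

Assume (C1) and (C2). Since $UL0$ is initial, (C2) makes $P$ strong monoidal. It remains to verify the hypotheses of Lemma 2.2. A morphism out of $(x;p,q)$ is just a morphism out of $x$. So it is $P$-cocartesian exactly when it is $U$-cocartesian.

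We construct lifts by pushout, following the idea in [BCV, §7]. Given $(x;p,q)$ and $f:Ux\to b$, let $\varepsilon:LUx\to x$ be the map with $\varepsilon\circ L!=p$ and $\varepsilon^\flat=1$. Form the pushout of $\varepsilon$ and $Lf$, with injections $j:x\to x'$ and $k:Lb\to x'$. Since $U\varepsilon$ is invertible, (C2) shows that $k^\flat$ is invertible. Applying $\flat$ to $j\varepsilon=k\circ Lf$ gives $Uj=k^\flat f$.

To see that $j$ is cocartesian, take $h:x\to w$ and $g:b\to Uw$ with $Uh=gf$. Maps $h':x'\to w$ with $h'j=h$ and $Uh'\circ k^\flat=g$ correspond to maps $l:Lb\to w$ with $l\circ Lf=h\varepsilon$ and $l^\flat=g$. By (C1), these conditions are equivalent to $l\circ L!=hp$ and $l^\flat=g$. They have exactly one solution, again by (C1).

Finally, let $j:x\to x'$ and $j':y\to y'$ be cocartesian. A map $h$ out of $x+_{L0}y$ is a pair of maps agreeing on $L0$. A factorization of $Uh$ through $U(j\otimes j')\cong Uj+Uj'$ is a pair of factorizations. These lift uniquely to maps out of $x'$ and $y'$. The lifts agree on $L0$, because the legs of $x'$ and $y'$ factor through $j$ and $j'$. So $j\otimes j'$ is cocartesian, and Lemmas 2.2 and 6.2 show that ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ is decorated.

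### The case where $L0$ is initial

Here $\mathsf X_L=\mathsf X$, and (C1) says that $\eta$ is the unit of an adjunction $L\dashv U$. The unit is invertible exactly when $L$ is fully faithful. In that case $\mathsf A$ is coreflective in the finitely cocomplete category $\mathsf X$, so it automatically has finite colimits.

Moreover $\mathsf V(\mathsf X,L0)=(\mathsf X,+)$ and $P=U$ are symmetric. The isomorphism of Lemma 6.2 is transposition, which is symmetric monoidal as in Section 3. The symmetric case of Lemma 2.2 completes the proof of Theorem 3. ∎

### Non-symmetric decorations

**Proposition 6.3.** *For any lax monoidal $F$, the double category $F\mathbb{C}\mathrm{sp}$ is structured if and only if $\int F$ is monoidally equivalent to some $\mathsf V(\mathsf X,z)$, where $\mathsf X$ has pushouts.*

*Proof.* Necessity is Lemma 2.3. Conversely, let $W:\mathsf V(\mathsf X,z)\to\int F$ be a monoidal equivalence. Apply Lemma 6.1 to the functor $z:1\to\mathsf X$. It shows that $P_FW$ is monoidally isomorphic to a functor $P(x;p,q)=Ux$ with components $Uh_k$. Thus $F\mathbb{C}\mathrm{sp}\simeq\mathrm{Dec}(P)$.

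We have $I/\mathsf V(\mathsf X,z)\cong z/\mathsf X$. So the cocartesian maps $I\to(a,I_a)$ transport to a functor $a\mapsto(\ell_a:z\to La)$ and a natural isomorphism $\eta:1\to UL$. Each $\ell_a$ is $U$-cocartesian, and $\ell_0$ is invertible. Identify $z$ with $L0$ by $\ell_0$. Since $Uz$ is initial, cocartesianness of the $\ell_a$ is exactly (C1). Lemma 6.2 gives $\mathrm{Dec}(P)\cong\mathrm{Str}(L)$. ∎

Without symmetry no further restriction on $\int F$ is possible, since every $\mathsf V(\mathsf X,z)$ already occurs with $\mathsf A=1$.

## 7. Applications

**Example 7.1 (the earlier hypotheses are not necessary).** Let $\mathsf X$ be the category of finite $\mathbb Z/2$-sets. Let $L:\mathsf{FinSet}\to\mathsf X$ give a set the trivial action. Then $L$ is fully faithful, and its right adjoint $U$ takes fixed points.

Write $x=LUx+x'$ and $y=LUy+y'$, with $x'$ and $y'$ free. Maps out of $La$ land in the fixed points, so
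$$x+_{La}y\cong L(Ux+_aUy)+x'+y'.$$
Thus (C2) holds. By Theorem 3, ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)\simeq F\mathbb{C}\mathrm{sp}$ for a symmetric $F$, which satisfies the conditions of Theorem 1.

However, $F(\emptyset)$ is the category of finite free $\mathbb Z/2$-sets. No map in it coequalizes the two automorphisms of $\mathbb Z/2$. So (H) fails. The hypothesis of the converse in [BCV, §7] also fails, since $U$ does not preserve the pushout of $1\leftarrow\mathbb Z/2\to1$.

Theorem 2 gives an obstruction that is easy to compute.

**Corollary 7.2.** *If $F$ is symmetric and $F\mathbb{C}\mathrm{sp}$ is structured, then each monoid $\pi_0F(a)$ of connected components is a group.*

*Proof.* Use the form $P(y,g)=Qy$ from Section 5. For $e=(y,g)$, put $e'=(y,-g)$ and $k=(y,0)$. There is a morphism $I\to k$, and there is a multimap $(e,e')\to k$ with invertible components in $\mathsf A$. The same is therefore true of every $e=(a,s)$ in $\int F$.

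Transporting $e'$ and $k$ along isomorphisms, we may assume that both lie in $F(a)$ and both components are $1_a$. We obtain morphisms $s\otimes_ae'\to k\leftarrow I_a$ in $F(a)$. So the class of $s$ is invertible. ∎

Fong's original decorations [Fo] are symmetric lax monoidal functors $F:(\mathsf A,+)\to(\mathsf{Set},\times)$. For these, each $F(a)$ is a commutative monoid, and the laxator is $(s,t)\mapsto\iota_*s+\iota'_*t$.

**Corollary 7.3.** *For such $F$, the double category $F\mathbb{C}\mathrm{sp}$ is structured if and only if every $F(a)$ is a group. In that case $F\mathbb{C}\mathrm{sp}\simeq{}_J\mathbb{C}\mathrm{sp}(\mathsf A\ltimes F)$ as symmetric monoidal double categories. The structuring functor can be chosen to preserve the initial object if and only if every $F(a)$ is trivial.*

*Proof.* Necessity is Corollary 7.2. If every $F(a)$ is a group, then $\int F=\mathrm{El}(F)$, and Section 5 applies with $Q=K=1_{\mathsf A}$. For the last claim use Theorem 1: a discrete cocartesian category is trivial, and trivial $F$ has $\int F\cong\mathsf A$. ∎

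**Example 7.4 (open dynamical systems are structured).** Let $D(S)$ be the set of polynomial vector fields on $\mathbb R^S$, with $D(f)v=f_*\circ v\circ f^*$ [BP]. In [BCV, §6.4], $D\mathbb{C}\mathrm{sp}$ is presented as an example requiring decorated cospans, because $P_D$ has no left adjoint.

The monoid operation on $D(S)$ is addition of vector fields, so $D(S)$ is a group. Therefore
$$D\mathbb{C}\mathrm{sp}\simeq{}_J\mathbb{C}\mathrm{sp}(\mathsf{FinSet}\ltimes D)$$
as symmetric monoidal double categories. Each leg of a structured cospan carries a vector field on the apex, and the dynamics is their difference. This is consistent with the results proved in [BCV] and [Pa], since $\mathsf{FinSet}\ltimes D$ has no initial object and its tensor product is not the coproduct.

**Example 7.5 (open Petri nets with rates are not structured).** Let $F(S)$ be the category of Petri nets with rates on the set of places $S$, with the morphisms of [BCV, §6.4]. These require the rate of each transition to be the sum of the rates of its preimages.

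The total rate is invariant under morphisms and additive under $\otimes_S$. It gives a nonzero homomorphism $\pi_0F(S)\to([0,\infty),+)$, so $\pi_0F(S)$ is not a group. By Corollary 7.2, $F\mathbb{C}\mathrm{sp}$ is not equivalent to ${}_L\mathbb{C}\mathrm{sp}(\mathsf X)$ for any functor $L$.

Finally we answer the question at the end of [BCV, §7]. Presheaves take values in a Grothendieck universe $\mathcal U$ containing the small categories involved.

**Corollary 7.6.** *Let $\phi:\mathsf C\to\mathsf D$ be a functor between small categories, and let $L:\widehat{\mathsf C}\to\widehat{\mathsf D}$ be left adjoint to restriction. The following are equivalent.*

1. *$\phi$ is fully faithful.*
2. *${}_L\mathbb{C}\mathrm{sp}(\widehat{\mathsf D})$ is decorated.*
3. *${}_L\mathbb{C}\mathrm{sp}(\widehat{\mathsf D})$ is isomorphic to some $F\mathbb{C}\mathrm{sp}$ as a symmetric monoidal double category.*

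*Proof.* Restriction preserves all colimits. So by Theorem 3, (2) holds exactly when $L$ is fully faithful. Left Kan extension along a fully faithful functor is fully faithful, and the converse follows by restricting to representables. This proves (1)⇔(2), and (3)⇒(2) is clear.

Assume (2). The proof of Theorem 3 gives a symmetric monoidal equivalence $W:\int F\cong\mathsf E'\to\widehat{\mathsf D}$, with $\mathsf E'$ as in Lemma 2.2. In both categories, the isomorphism class of the initial object is a singleton. Every other class has cardinality $|\mathcal U|$: there are at most $|\mathcal U|$ objects, and a nonempty presheaf $x$ has the distinct copies $x\times\{u\}$ for $u\in\mathcal U$.

Choosing bijections between corresponding classes, we replace $W$ by a naturally isomorphic functor that is bijective on objects. The equivalence of Lemma 2.1 is then bijective on loose arrows as well as on cells, so it is an isomorphism. Together with Lemma 6.2, this gives (3). ∎
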